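\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Simpler Proof of the Polynomial-Size LP for\\ Optimal Strategies of Blotto Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Colonel Blotto game, two players each divide at most $N$ troops among $K$ battlefields, and the payoff is a sum over the battlefields. Behnezhad, Dehghani, Derakhshan, Hajiaghayi, and Seddighin~\cite{BDDHS} proved that the marginals of the optimal strategies are described by a linear program (LP) with $O(N^2K)$ constraints and variables. Their proof represents mixed strategies as flows in a graph, decomposes flows into paths, and treats the opponent's best response by a separate argument.

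We prove their theorem from a single elementary lemma. The lemma gives the constraints on the payoff directly, and by Farkas' lemma its transpose gives the constraints on the strategy. The graph, the flows, and the path decomposition are not needed. The proof covers arbitrary payoffs and several types of resources. For identical battlefields it leads to an LP of size $O(N^2)$, whatever the value of $K$.

We also replace the rectangle covering argument of~\cite{BDDHS} by a dimension count. Both arguments bound the extension complexity of the flow polytope, and we claim no such bound for the polytope of marginals.
\end{abstract}

\section{Introduction}
Two parties contest an election in a number of districts. Each has a fixed staff, which it must assign before it learns what the other has done. A predictable party is easy to exploit, so both will want to randomize. The number of possible assignments is enormous even for a small election. Can the best ways to randomize still be described concisely, and is there a short reason why?

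\medskip\noindent\textbf{Colonel Blotto Game.}
This situation is modeled by a game of Borel~\cite{Borel}, in which the districts are \emph{battlefields} and the staff are \emph{troops}. Explicit solutions are known in special cases. For identical battlefields, see Roberson~\cite{Roberson} on the continuous game and Hart~\cite{Hart} on the discrete one. Ahmadinejad \textit{et al.}~\cite{ADHLMS} solved the general discrete game in polynomial time by the ellipsoid method. Behnezhad \textit{et al.}~\cite{BDDHS} then found an LP of size $O(N^2K)$, where $N$ bounds the number of troops and $K$ is the number of battlefields. Their representation of strategies by flows has remained the standard approach. It is used, for example, by Afiouni \textit{et al.}~\cite{ACLK} and by Bichler and Ghosh~\cite{BG}.

We give a simpler proof of the main theorem of Behnezhad \textit{et al.}~\cite[Theorem~4.6]{BDDHS}. The LP has to express two things: that its solution is a strategy, and that this strategy does well against every reply. All the lemmas leading to their theorem serve the first purpose. We show that they can be dropped, because the argument for the second purpose already settles the first.

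The ingredients are classical. Our one lemma is Bellman's recursion for resource allocation~\cite{Bellman}, written as inequalities. This recursion is the best-response oracle in~\cite{ADHLMS} and gives the payoff constraints in~\cite{BDDHS}. Obtaining a formulation by dualizing another LP is a technique of Martin~\cite{Martin}, and Martin, Rardin, and Campbell~\cite{MRC} derive formulations from dynamic programs in general. The LP we arrive at is essentially that of~\cite{BDDHS}. Our contribution is the shorter route to its correctness, which is contained in Section~\ref{sec:main}.

The remaining sections are not needed for the main theorem. Section~\ref{sec:lower} simplifies the lower bound argument of~\cite{BDDHS} and explains its scope. Section~\ref{sec:multi} treats several resources. Section~\ref{sec:sym} applies the same proof to a recursion whose transpose is not a flow problem, and obtains a smaller LP for identical battlefields.

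\section{Preliminaries}
Players A and B have $A$ and $B$ troops, and $N=\max(A,B)\ge1$. An \emph{allocation} of $n$ troops is a vector $a=(a_1,\dots,a_K)$ of non-negative integers with sum $n$. If the players choose allocations $a$ and $b$, then B pays A the amount
\[
U(a,b)=\sum_{k=1}^K U_k(a_k,b_k),
\]
where $U_1,\dots,U_K$ are arbitrary real functions. A mixed strategy $x$ of A is a probability distribution on allocations of $A$ troops. It \emph{guarantees} $u$ if the expected payoff $U(x,b)$ is at least $u$ for every allocation $b$ of $B$ troops. The \emph{value} $v$ is the largest amount that can be guaranteed, and the strategies that guarantee $v$ are \emph{optimal}. By the minimax theorem, these are exactly the strategies that A plays in Nash equilibria.

A \emph{table} for $n$ troops is a real array $w=(w_{k,j})$ with $1\le k\le K$ and $0\le j\le n$. An allocation $a$ has the table $\hat a$ with ones in the positions $(k,a_k)$ and zeros elsewhere, so that
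\[
\ip{w}{\hat a}=w_{1,a_1}+\dots+w_{K,a_K}.
\]
The \emph{marginals} of a mixed strategy $x$ form the table $\hat x=\sum_a x(a)\,\hat a$. We wish to describe
\[
\PA=\{\hat x \mid x\text{ is an optimal strategy of A}\}.
\]
The case of player B is symmetric. A \emph{formulation} of a set is a finite system of linear equations and inequalities whose solutions are mapped onto that set by a linear map.

We use one standard fact of linear algebra~\cite[Section~7.3]{Schrijver}.

\medskip\noindent\textbf{Farkas' lemma.}
\emph{A vector $c$ is a non-negative combination of the rows of a real matrix $G$ if and only if $\ip{c}{y}\ge0$ for every $y$ with $Gy\ge0$.}

\section{LP Formulation}
As in~\cite{ADHLMS,BDDHS}, the task is to maximize $u$ over pairs $(p,u)$ subject to two conditions. The \emph{membership constraints} must say that the table $p$ equals $\hat x$ for some mixed strategy $x$. The \emph{payoff constraints} must say that this strategy guarantees $u$.

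For membership, Behnezhad \textit{et al.}\ build a layered graph and put its paths in bijection with the allocations. They map mixed strategies to unit flows, and show that this map is onto by repeatedly removing a path from a flow. For the payoff, they bound the weight of a longest path in the opponent's graph. This last step can be replaced by LP duality over the opponent's flows, as in~\cite{ACLK}, following the method of Charnes~\cite{Charnes} and of Koller, Megiddo, and von Stengel~\cite{KMS}. Both versions need the correspondence between strategies and flows.

We work instead with the linear inequalities that hold for all allocations. The payoff condition asks that \emph{one particular} inequality hold for all allocations of B. The membership condition asks that $p$ satisfy \emph{every} inequality that holds for all allocations of A. It is therefore enough to describe these inequalities, and doing so takes only a minimum and a telescoping sum.

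\section{Main Results}\label{sec:main}

\begin{definition}[Safe Table]
A table $w$ for $n$ troops is safe if $\ip{w}{\hat a}\ge0$ for every allocation $a$ of $n$ troops.
\end{definition}

A \emph{step} is a triple $(k,s,j)$ of integers with $1\le k\le K$, $s,j\ge0$, and $s+j\le n$, where $s=0$ if $k=1$ and $s+j=n$ if $k=K$. It stands for putting $j$ troops on battlefield $k$ when $s$ have already been placed.

\begin{lemma}\label{lem:safe}
A table $w$ is safe if and only if there are real numbers $z_{k,s}$, for $1\le k<K$ and $0\le s\le n$, such that
\begin{equation}\label{eq:step}
z_{k,s+j}\le z_{k-1,s}+w_{k,j}\qquad\text{for every step }(k,s,j),
\end{equation}
where $z_{0,0}=z_{K,n}=0$.
\end{lemma}

\begin{proof}
Suppose \eqref{eq:step} holds and let $a$ be an allocation. Adding the inequalities for the $K$ steps $(k,\,a_1+\dots+a_{k-1},\,a_k)$ gives $0\le\ip{w}{\hat a}$.

Conversely, suppose $w$ is safe. For $k<K$, let $z_{k,s}$ be the minimum of $w_{1,a_1}+\dots+w_{k,a_k}$ over all ways to put $s$ troops on the first $k$ battlefields. The right side of \eqref{eq:step} is then such a sum for one way to put $s+j$ troops on the first $k$ battlefields. It is at least $z_{k,s+j}$, by minimality if $k<K$ and by safety if $k=K$.
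\end{proof}

Write the homogeneous system \eqref{eq:step} as $M_nw+L_nz\ge0$. It has one row for each step, and hence at most $K(n+1)^2$ rows.

\begin{theorem}[Behnezhad \textit{et al.}]\label{thm:main}
For every Colonel Blotto game with $K$ battlefields and at most $N$ troops per player, $\PA$ has a formulation with $O(N^2K)$ constraints and $O(N^2K)$ variables. It is the projection of the set of optimal solutions of an explicit LP of this size, whose optimum is $v$.
\end{theorem}

\begin{proof}
For a table $p$ for $A$ troops and a number $u$, define a table for $B$ troops, linear in $(p,u)$, by
\[
T(p,u)_{k,j}=\sum_{i}p_{k,i}\,U_k(i,j)-\frac uK .
\]
The LP has variables $p$, $u$, $F$, and $z$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\quad & u\\
\text{(a)}\quad & p=M_A^{\top}F,\qquad L_A^{\top}F=0,\qquad F\ge0,\qquad \textstyle\sum_j p_{1,j}=1,\\
\text{(b)}\quad & M_B\,T(p,u)+L_B\,z\ge0 .
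\end{aligned}
\end{equation}

\emph{Membership.} With $a$ ranging over the allocations of $A$ troops,
\begin{align*}
&p\text{ is a non-negative combination of the tables }\hat a\\
&\quad\iff \ip{p}{w}\ge0\text{ for every safe }w
  &&\text{(Farkas)}\\
&\quad\iff \ip{p}{w}\ge0\text{ for every }(w,z')\text{ with }M_Aw+L_Az'\ge0
  &&\text{(Lemma~\ref{lem:safe})}\\
&\quad\iff (p,0)=(M_A^{\top}F,\;L_A^{\top}F)\text{ for some }F\ge0
  &&\text{(Farkas).}
\end{align*}
The first row of each $\hat a$ sums to $1$, so the coefficients of such a combination sum to $\sum_jp_{1,j}$. Hence (a) holds for some $F$ if and only if $p=\hat x$ for some mixed strategy $x$.

\emph{Payoff.} For such an $x$ we have $\ip{T(p,u)}{\hat b}=U(x,b)-u$ for every allocation $b$ of $B$ troops. So $x$ guarantees $u$ if and only if $T(p,u)$ is safe. By Lemma~\ref{lem:safe}, this means that (b) holds for some $z$.

The optimum of \eqref{eq:lp} is therefore $v$, and the tables $p$ of the solutions with $u=v$ form exactly $\PA$. There are $O(N^2K)$ inequalities and entries of $F$, and $O(NK)$ equations and other variables.
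\end{proof}

This completes the proof of the main theorem. For $K\ge2$ the exact number of steps is $2(n+1)+(K-2)\binom{n+2}{2}$. Thus the size of \eqref{eq:lp} is $\Theta(N^2K)$ for $K\ge3$, as in~\cite{BDDHS}, and $O(N)$ for $K\le2$.

\medskip\noindent\textbf{Playing a solution.}
The proof did not need a meaning for the multipliers $F$, but a player can use them to draw an allocation. Written out, the first two conditions in (a) are
\[
p_{k,j}=\sum_sF_{k,s,j}
\qquad\text{and}\qquad
\sum_{s+j=t}F_{k,s,j}=\sum_jF_{k+1,t,j}\quad(1\le k<K).
\]
These are the flow equations of~\cite{BDDHS}, so the usual sampling rule applies: having placed $s$ troops, put $j$ on the next battlefield $k$ with probability proportional to $F_{k,s,j}$. Each step $(k,s,j)$ is then taken with probability $F_{k,s,j}$. This holds for $k=1$ because $\sum_jF_{1,0,j}=1$. If it holds for $k$, then by the second equation the probability of having placed $t$ troops equals the next normalizing factor, so it holds for $k+1$ and no zero factor is met. By the first equation, the resulting strategy has marginals $p$.

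\section{Lower Bound}\label{sec:lower}
The \emph{extension complexity} of a polytope is the least number of inequalities in a formulation of it. Behnezhad \textit{et al.}~\cite[Lemma~5.5]{BDDHS} bound it from below by applying Yannakakis' theorem~\cite{Yannakakis} and a rectangle covering argument to the slacks of the inequalities $F\ge0$. These are inequalities of the following polytope.

\begin{definition}[Flow Polytope]
For an allocation $a$ of $N$ troops, let $\chi(a)$ be the $0/1$ vector, indexed by steps, that marks the $K$ steps of $a$. The flow polytope $\Phi$ is the convex hull of these vectors.
\end{definition}

For $\Phi$ it is enough to count dimensions.

\begin{theorem}\label{thm:lower}
For $K\ge3$, every formulation of $\Phi$ has at least $D=(K-2)N(N+1)/2$ inequalities, and the extension complexity of $\Phi$ is $\Theta(N^2K)$.
\end{theorem}

\begin{proof}
Project $\Phi$ onto the $D$ coordinates $(k,s,j)$ with $1<k<K$ and $j\ne0$. The allocation with $s$ troops on the first battlefield, $j$ on battlefield $k$, and the rest on the last is sent to the unit vector of $(k,s,j)$. The allocation $(N,0,\dots,0)$ is sent to zero. Hence $\dim\Phi\ge D$.

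Now let $\Phi$ be the image of $\{y\mid Ey=e,\ Gy\ge g\}$ under a linear map $\pi$. If $Ed=0$ and $Gd=0$, this set contains a line in direction $d$, so $\pi(d)=0$ because $\Phi$ is bounded. Thus $\pi$ factors through $G$ on the kernel of $E$, and $G$ has at least $\dim\Phi$ rows.

For the upper bound, take (a) with $A=N$. Each $F=\chi(a)$ solves it, and the sampling rule writes every solution $F$ as an average of such vectors. So (a) is a formulation of $\Phi$.
\end{proof}

Theorem~5.6 of~\cite{BDDHS} states the same bound for $\PA$, using the game whose payoffs are all zero. This does not follow from either argument. In that game $\PA$ is a projection of $\Phi$ of dimension at most $KN$, and a projection can have smaller extension complexity. Nor can $F\ge0$ be read as inequalities on $\PA$, since the marginals do not determine $F$. For example, the even mixture of $(1,1,0,0)$ and $(0,0,1,1)$ has the same marginals as that of $(1,0,1,0)$ and $(0,1,0,1)$, but a different flow. For $K=2$ the bound for $\PA$ is false, because \eqref{eq:lp} has size $O(N)$. For $K\ge3$ we neither prove nor refute it.

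\section{Multi-Resource Colonel Blotto}\label{sec:multi}
In this variant each player has $c$ types of resources, where $c$ is a constant. A player sends a vector of resources to each battlefield, and $U_k$ is an arbitrary function of the two vectors sent to battlefield $k$. The next result is Theorem~6.5 of~\cite{BDDHS}.

\begin{theorem}
If each player has at most $N$ units of each resource, then the set of marginals of optimal strategies has a formulation with $O(N^{2c}K)$ constraints and variables.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:safe} and Theorem~\ref{thm:main}, read every number of troops as a vector in $\mathbb Z_{\ge0}^c$, and compare such vectors coordinatewise. There are at most $K(N+1)^{2c}$ steps, and a table has at most $K(N+1)^c$ entries. The proofs are otherwise unchanged.
\end{proof}

Under the same reading, Theorem~\ref{thm:lower} holds with $D=(K-2)\bigl(\binom{N+2}{2}^c-(N+1)^c\bigr)$ when there are $N$ units of each resource. The corresponding flow polytope thus has extension complexity $\Theta(N^{2c}K)$ for $K\ge3$.

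\section{Symmetric Colonel Blotto}\label{sec:sym}
The proof of Theorem~\ref{thm:main} never looks inside $M_n$ and $L_n$, so any other homogeneous system that describes safety will do. We use this for \emph{symmetric} games, those with one resource and $U_1=\dots=U_K$. They include the games whose values are plotted in~\cite{BDDHS}.

Call a vector $w=(w_0,\dots,w_n)$ safe if the table with all $K$ rows equal to $w$ is safe. The halving step in the next proof is the partition idea used by Chan and He~\cite{CH} for change-making.

\begin{lemma}\label{lem:sym}
The safe vectors are the projection of a homogeneous system of $O((n+1)^2)$ inequalities and variables, with a constant independent of $K$.
\end{lemma}

\begin{proof}
Let $\mu_m(s)$ be the minimum of $w_{a_1}+\dots+w_{a_m}$ over non-negative integers with $a_1+\dots+a_m=s$. We construct a system for the condition
\[
C(m,n):\qquad z_s\le\mu_m(s)\quad\text{for }0\le s\le n .
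\]
This suffices, since $w$ is safe if and only if some $z$ satisfies $C(K,n)$ and $z_n\ge0$.

If $m\le2$ or $n=0$, write one inequality for each term of each minimum. Otherwise let $m=2h+r$ with $r\in\{1,2\}$, and let $n'=\lfloor n/2\rfloor$. Introduce vectors $f$ and $g$ that satisfy $C(h,n')$ and $C(r,n)$ respectively, and a vector $y$ with
\[
y_{i+j}\le f_i+f_j\quad(i,j\le n'),
\qquad\qquad
z_{i+j}\le y_i+g_j\quad(i\le2n',\ i+j\le n).
\]
If $z$ satisfies $C(m,n)$, then $f=\mu_h$, $g=\mu_r$, and $y=\mu_{2h}$ give a solution.

Conversely, take a solution, and sort a minimizer for $\mu_m(s)$ in non-increasing order. Set aside its first $r$ entries and deal the rest alternately into two piles of $h$ entries, with sums $i$ and $j$. Each entry of a pile is at most its predecessor in the sorted list, and these predecessors occupy distinct positions outside that pile. Hence $i,j\le\lfloor s/2\rfloor\le n'$, and
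\[
z_s\le f_i+f_j+g_{s-i-j}\le\mu_h(i)+\mu_h(j)+\mu_r(s-i-j)\le\mu_m(s).
\]
Each level of the recursion adds $O(n^2)$ inequalities and variables and halves $n$, so the total is $O((n+1)^2)$.
\end{proof}

\begin{theorem}
A symmetric game has an optimal strategy with the same marginal distribution $q$ on every battlefield. There is an LP with $O(N^2)$ constraints and variables whose optimum is $v$ and whose optimal solutions project onto the set of all such $q$.
\end{theorem}

\begin{proof}
Let $\bar a$ be the average of the rows of $\hat a$. Its entries sum to $1$, and a vector $w$ is safe exactly when $\ip{w}{\bar a}\ge0$ for all $a$. Permuting the battlefields uniformly at random preserves every guarantee of a strategy $x$, and makes each row of its marginals equal to $\sum_ax(a)\bar a$. This proves the first claim. It also shows that a table $p$ with all rows equal to $q$ comes from a strategy if $q$ is a convex combination of the vectors $\bar a$. The converse follows by averaging the rows. For such a table, the rows of $T(p,u)$ are equal too. Now repeat the proof of Theorem~\ref{thm:main} with vectors in place of tables, $\bar a$ in place of $\hat a$, and Lemma~\ref{lem:sym} in place of Lemma~\ref{lem:safe}.
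\end{proof}

\end{document}
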